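\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.16in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mk}{\Bbbk}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\End}{\mathrm{End}}
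\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\TId}{\mathrm{TId}}
\newcommand{\RG}{\underline{\mathrm{Rep}}\,GL_\delta}
\newcommand{\RO}{\underline{\mathrm{Rep}}\,O_\delta}
\newcommand{\RP}{\underline{\mathrm{Rep}}\,P}

\title[Tensor ideals over rings]{Tensor ideals in Deligne categories over commutative rings and for degenerate forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor ideal, Deligne category, Brauer category, twisted commutative algebra, algebraic supergroup}

\begin{document}

\begin{abstract}
We classify the tensor ideals in $\RG$, $\RO$ and $\RP$ over every commutative ring $K$ for which all quotients $K/(\delta-d)$, with $d\in\mZ$, are $\mQ$-algebras. We prove that the classification fails over every other ring. The ring can be replaced by a rigid symmetric monoidal category, which yields a Hilbert basis theorem for tensor ideals.

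We also classify the tensor ideals in the universal category on a dualisable object with an arbitrary family of multilinear forms, in terms of ideals in a twisted commutative algebra. Over a field of characteristic zero and in integer dimension, each of them is an intersection of kernels of functors to equivariant modules for general linear supergroups.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative ring $K$ and $\delta\in K$. The categories $\RG$ and $\RO$ of \cite{De} are freely generated over $K$ by a dualisable object $X$ of dimension $\delta$, which for $\RO$ carries a non-degenerate symmetric form. An odd form gives the periplectic category $\RP$ of \cite{KT}, for which we put $\delta=0$. Their tensor ideals record the diagrammatic identities which such an object can satisfy. For $K$ an algebraically closed field of characteristic zero, Coulembier proved in \cite{Co1} that the tensor ideals form a chain. The non-trivial ones are the kernels of the functors to representations of $\GL(m|n)$, $\OSp(m|2n)$ and $\Pe(n)$ respectively.

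Our main result extends this classification to all pairs $(K,\delta)$ such that
\begin{equation}\tag{Q}\label{Q}
K/(\delta-d)\ \mbox{ is a (possibly zero) $\mQ$-algebra, for every $d\in\mZ$.}
\end{equation}
Equivalently, $K$ has no residue field of characteristic $p>0$ in which $\delta$ lies in $\mF_p$. All $\mQ$-algebras qualify, with no noetherian or reducedness assumption. So do many rings of positive or mixed characteristic.

To state the answer, let $\omega$ run over the supergroups in the relevant series. Let $d(\omega)$ be the superdimension of the natural representation, and let $\omega^-$ be the next smaller supergroup with the same superdimension. If there is none, let $\omega^-$ be an extra symbol $\ast$. Theorem~\ref{ThmRing} identifies the tensor ideals with the systems of ideals $I_\ast, I_\omega\subset K$ satisfying
$$(\delta-d(\omega))\,I_\omega\;\subset\; I_{\omega^-}\;\subset\; I_\omega ,$$
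and gives explicit generators. By Theorem~\ref{ThmSharp}, condition \eqref{Q} is also necessary. Theorem~\ref{ThmBase} allows a base category in place of $K$. It therefore covers any finite number of generating objects of the three types.

The closest earlier result is due to Derksen - Makam \cite[Theorem~4.15]{DM}. In the language of wheeled PROPs, they classified the tensor ideals of $\RG$ for $K=\mk[t]$ and $\delta=t$, with $\mk$ a field of characteristic zero. Heidersdorf - Wenzl \cite{HW} used lifts of Deligne categories to local rings to construct tensor ideals over the residue field. That $\RG$ has only trivial tensor ideals over a field of characteristic $p$ with $\delta\notin\mF_p$ is in \cite[Section~6.3]{Co2}. For $\RO$ and $\RP$ we know of no earlier classification over a ring which is not a field.

Our second result removes the assumption that the form is non-degenerate. In fact, we allow any number of forms, of any degrees and subject to any relations. Such data are encoded by a twisted commutative algebra $B$. Theorem~\ref{ThmForms} shows that the tensor ideals in the universal category correspond to systems of ideals in $B$ of the above shape, with one further condition. Over a field of characteristic zero and for $\delta\in\mZ$, it follows that supergroups detect \emph{every} tensor ideal, see Corollary~\ref{CorSuper}. For comparison, the super fibre functors of O'Sullivan \cite{OS} concern prime ideals, and the embedding theorem in \cite[Section~7]{DM} concerns ideals containing an antisymmetriser. The connection between Brauer categories and twisted commutative algebras has been developed by Sam - Snowden \cite{SS}.

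As in \cite{Co1}, we start from the observation of Andr\'e - Kahn \cite{AK} that tensor ideals are submodules of a principal module. We use no decomposition numbers to find those submodules. Instead we express the sum of all contractions with one strand through a Jucys-Murphy element. Identities of this kind go back to Jucys \cite{Ju} and appear for the Brauer algebra in \cite{ZJ}. The resulting comparison of neighbouring partitions follows the strategy of \cite{DM}.

We do not classify the tensor ideals when \eqref{Q} fails; see \cite{Co2, CEO} for a discussion of that problem. For general $B$, Theorem~\ref{ThmForms} is a reduction to the ideals of $B$. It becomes a complete list whenever those are known, as in Example~\ref{ExForm}.

Section~\ref{SecPrel} fixes notation. Section~\ref{SecSub} determines the submodules of certain standard modules. We apply this to Deligne categories in Section~\ref{SecRing} and to degenerate forms in Section~\ref{SecForms}. Section~\ref{SecSharp} shows that \eqref{Q} is necessary.

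\part{General considerations}

\section{Partitions and diagram categories}\label{SecPrel}

\subsection{Symmetric groups}

\subsubsection{}\label{SecSym}
We identify partitions with their diagrams. The box in row $i$ and column $j$ has content $j-i$. For $\nu\vdash z$ we have the Specht module $S^\nu$ over $\mQ$ and the central idempotent $e_\nu\in\mQ\SG_z$. Set $L_z=\sum_{i<z}(i,z)$. We use the following facts, see \cite[Chapter~2]{Kl} for the first two and \cite{BR} for the third.
\begin{enumerate}[(S1)]
\item The restriction of $S^\nu$ to $\SG_{z-1}$ is the sum of the $S^\kappa$ with $\kappa\subset\nu$ and $\kappa\vdash z-1$. The element $L_z$ acts on $S^\kappa$ by the content of $\nu/\kappa$. In particular, $\prod_{|c|<z}(L_z-c)=0$ in $\mZ\SG_z$.
\item The centre of $\mQ\SG_\ell$ is generated by the power sums of $L_1,\ldots,L_\ell$. The centraliser of $\SG_\ell$ in $\mQ\SG_{\ell+r}$ is generated by this centre, the elements $L_{\ell+1},\ldots,L_{\ell+r}$ and the group $\SG_r$ permuting the last $r$ symbols.
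\item For a super vector space $V$ of dimension $(m|n)$ in characteristic zero, $e_\nu$ annihilates $V^{\otimes z}$ if and only if $\nu_{m+1}>n$.
\end{enumerate}

\subsection{Diagram categories}

\subsubsection{}
Let $\cC=\cC_K$ be the oriented Brauer category, the Brauer category or the periplectic Brauer category over $K$. We speak of {\bf types} $GL$, $O$ and $P$. The morphism spaces are free $K$-modules on diagrams, and loops are evaluated at $\delta$. The Deligne categories are the pseudo-abelian envelopes of these categories and have the same tensor ideals.

In type $P$ we have $\delta=0$, cups and caps are odd, and diagrams compose up to sign. In that type we twist the action of $\SG_z$ on $X^{\otimes z}$ by the sign character if necessary, so that the transposition fixes the cup. Ideals in supercategories are always graded.

We write $\TId(\cD)$ for the partially ordered set of tensor ideals in $\cD$.

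\begin{lemma}[{\cite[Theorems~3.1.1 and~A.3.1]{Co1}}]\label{LemAK}
Let $\cD$ be a rigid symmetric monoidal preadditive (super)category. Then $\cJ\mapsto\cJ(\unit,-)$ is an isomorphism from $\TId(\cD)$ to the partially ordered set of (graded) submodules of $\cD(\unit,-)$.
\end{lemma}

\subsection{Rectangles}

\subsubsection{}
The index set $\Omega$ is $\mN\times\mN$ in types $GL$ and $O$, and $\mN$ in type $P$. We attach the following data to $\omega\in\Omega$.
$$\begin{array}{c|c|c|c|c|c}
\mbox{type}&\omega&\mbox{supergroup}&d(\omega)&\omega^-&R_\omega\\ \hline
GL&(m,n)&\GL(m|n)&m-n&(m-1,n-1)&((n+1)^{m+1})\\
O&(m,n)&\OSp(m|2n)&m-2n&(m-2,n-1)&((2n+2)^{m+1})\\
P&n&\Pe(n)&0&n-1&((n+2)^{n+1})
\end{array}$$
If the formula for $\omega^-$ has a negative entry, we set $\omega^-=\ast$. We write $\Omega_\ast=\Omega\sqcup\{\ast\}$ and $R_\ast=\varnothing$. A partition contains the rectangle $R_\omega$ if and only if it contains its bottom right box, which we call the {\bf corner} of $R_\omega$.

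\subsubsection{}
Let $R=R_\omega$. In type $GL$, let $y_\omega\in\mZ\SG_{|R|}$ be a non-zero multiple of $e_R$, regarded as a morphism $\unit\to X^{\otimes|R|}\otimes(X^\vee)^{\otimes|R|}$. In types $O$ and $P$, the module $S^R$ occurs once in the $\mQ$-span of the diagrams $\unit\to X^{\otimes|R|}$, see \ref{SecGraph}. We let $y_\omega$ be a non-zero integral combination of diagrams in that summand. Finally, $y_\ast$ is the identity of $\unit$.

\section{Submodules of standard modules}\label{SecSub}

Fix $\ell\in\mN$, with $\ell=0$ in types $O$ and $P$, and a $K\SG_\ell$-module $U$.

\subsection{Admissible systems}

\subsubsection{}
We study the $\cC$-module
$$\Delta(U)\;:=\;\cC(X^{\otimes\ell},-)\otimes_{K\SG_\ell}U .$$
Its value at $X^{\otimes\ell}$ is $U$. For $v\in U$, we denote the image of $v$ under $1\otimes y_\omega$ by $v\otimes y_\omega$.

\begin{ddef}\label{DefAdm}
An {\bf admissible system} in $U$ is a family $(A_\omega)_{\omega\in\Omega_\ast}$ of $K\SG_\ell$-submodules such that, for all $\omega\in\Omega$,
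\begin{enumerate}[(a)]
\item $(\delta-d(\omega))A_\omega\subset A_{\omega^-}\subset A_\omega$;
\item no $S^\lambda$ with $R_\omega\subset\lambda$ occurs in $A_\omega/A_{\omega^-}$.
\end{enumerate}
Systems are ordered by componentwise inclusion.
\end{ddef}

Condition (b) is void for $\ell=0$. For $\ell>0$ we only use it under \eqref{Q}, in which case $A_\omega/A_{\omega^-}$ is a $\mQ$-vector space by (a).

\begin{thm}\label{ThmSub}
Assume \eqref{Q}. Send an admissible system $(A_\omega)$ to the submodule of $\Delta(U)$ generated by all $v\otimes y_\omega$ with $\omega\in\Omega_\ast$ and $v\in A_\omega$. This is an isomorphism onto the partially ordered set of submodules of $\Delta(U)$. Its inverse sends $N$ to the system with $A_\ast=N(X^{\otimes\ell})$ and
\begin{equation}\label{eqInv}
A_\omega=\{v\in U\mid v\otimes y_\omega\in N\mbox{ and }(\delta-d(\omega))^kv\in A_\ast\mbox{ for some }k\in\mN\}.
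\end{equation}
\end{thm}

The proof occupies the rest of this section.

\subsection{Cups and caps}

\subsubsection{}
For $r\in\mN$, we set $z=\ell+r$ in type $GL$ and $z=2r$ otherwise. In type $GL$, let $\Delta_r(U)$ be the value of $\Delta(U)$ at $X^{\otimes z}\otimes(X^\vee)^{\otimes r}$. Bending strands gives
$$\Delta_r(U)=K\SG_z\otimes_{K\SG_\ell}U,$$
on which $G_r:=\SG_z\times\SG_r$ acts by left and right multiplication. In the other types, we set
$$\Delta_r(U)=\cC(\unit,X^{\otimes z})\otimes_KU\qquad\mbox{and}\qquad G_r=\SG_z.$$
Up to isomorphism of objects, these are the only non-zero values of $\Delta(U)$. Each is a finite direct sum of copies of $U$, so $\Delta$ is exact.

Let $u:\Delta_{r-1}(U)\to\Delta_r(U)$ add a cup in the last position, and let $\partial:\Delta_r(U)\to\Delta_{r-1}(U)$ apply a cap there. In type $GL$, these come from the inclusion $\SG_{z-1}\subset\SG_z$ and from the partial trace over the last strand. Up to sign, every diagram is a composite of permutations and such cups and caps. Hence a submodule $N$ of $\Delta(U)$ is a sequence of $KG_r$-submodules $N_r\subset\Delta_r(U)$ preserved by $u$ and $\partial$.

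\subsubsection{}
Let $r\ge1$. Put $z'=z$ in type $GL$ and $z'=z-1$ otherwise. Let $g_i=(i,z')\in\SG_z$ for $i<z'$, and $g_{z'}=1$. The map $u$ is injective, and sorting diagrams by the other end of the last strand gives
\begin{equation}\label{eqInd}
\Delta_r(U)=\bigoplus_{i=1}^{z'}g_iu\,\Delta_{r-1}(U).
\end{equation}
For $M\subset\Delta_{r-1}(U)$ we write $\Ind M=\bigoplus_ig_iuM$. We also define the operator
$$\theta=\sum_{i=1}^{z'}g_i\,u\partial\, g_i^{-1}\quad\mbox{on }\Delta_r(U).$$
By \eqref{eqInd}, a sequence of $KG_r$-submodules $N_r$ is a submodule of $\Delta(U)$ if and only if
\begin{equation}\label{eqCrit}
\theta N_r\;\subset\;\Ind N_{r-1}\;\subset\;N_r\qquad\mbox{for all }r\ge1.
\end{equation}
Indeed, the component of $\theta w$ with index $z'$ is $u\partial w$.

\begin{lemma}\label{LemTheta}
In type $GL$ we have $\theta(f\otimes v)=f(\delta+L_z)\otimes v$. In type $O$ we have $\theta=\delta-1+L_z$. In type $P$ we have $\theta=\pm(L_z-1)$.
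\end{lemma}
\begin{proof}
In type $GL$, let $\pi:K\SG_z\to K\SG_{z-1}$ be the projection along the other permutations. For $\tau\in\SG_{z-1}$ and $i<z$, we have $\partial\tau=\delta\tau$ and $\partial(\tau\cdot(i,z))=\tau$. Hence $\partial\sigma=\pi(\sigma(\delta+L_z))$ for all $\sigma\in\SG_z$. The claim follows, since $\sum_ig_iu\pi g_i^{-1}$ is the identity and left and right multiplications commute.

In the other types, set $E_i=g_iu\partial g_i^{-1}$. Let $D$ be a diagram in which $z$ is joined to $a$. Then $E_aD=\delta D$ and $(a,z)D=D$. Now take $i<z$ with $i\ne a$, and let $b$ be joined to $i$. Both $E_iD$ and $(b,z)D$ are, up to sign, the diagram obtained from $D$ by joining $i$ to $z$ and $a$ to $b$. So $E_iD=\varepsilon\,(b,z)D$ for a sign $\varepsilon$, which is $1$ in type $O$.

Since $u\partial$ commutes with $\SG_{z-2}$, we have $gE_ig^{-1}=E_{g(i)}$ for $g\in\SG_{z-1}$. This group acts transitively on the above pairs $(\pm D,i)$, so $\varepsilon$ does not depend on the pair. As $i$ runs over $\{1,\ldots,z-1\}\setminus\{a\}$, so does $b$. Summing over $i$ gives $\theta D=\delta D+\varepsilon(L_z-1)D$.
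\end{proof}

\subsection{Torsion coefficients}

\subsubsection{The branching graph}\label{SecGraph}
A {\bf vertex} of level $r$ is a pair $x=(\lambda,\nu)$ of partitions with $\lambda\subset\nu$, $|\lambda|=\ell$ and $|\nu|=z$. In type $O$ we require all rows of $\nu$ to be even. In type $P$ we require $\nu$ to have Frobenius coordinates
$$(\alpha_1,\ldots,\alpha_j\,|\,\alpha_1-1,\ldots,\alpha_j-1)$$
for a partition $\alpha\vdash r$ with distinct parts.

There is an edge $(\lambda,\nu)\to(\lambda,\nu')$ if $\nu\subset\nu'$ and the levels differ by one. It has {\bf label} $\omega$ if the corner of $R_\omega$ lies in $\nu'/\nu$. In types $GL$ and $O$, every edge has exactly one label. In type $P$, an edge which appends a part $1$ to $\alpha$ has exactly one label. All other edges raise a part of $\alpha$ by one and have no label. The {\bf weight} of an edge is $\delta-d(\omega)$ if it has label $\omega$, and $1$ if it has none. Any two vertices $(\lambda,\nu)$ and $(\lambda,\nu')$ with $\nu\subset\nu'$ are joined by a directed path.

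In type $GL$ we set $W_x=e_\nu\mQ\SG_z\otimes_{\mQ\SG_\ell}S^\lambda$. In types $O$ and $P$, the $\mQ$-span of the diagrams $\unit\to X^{\otimes 2r}$ is induced from a character of $\SG_2\wr\SG_r$. This character is trivial in type $O$. In type $P$ it is the sign character of $\SG_r$, since cups are odd. By \cite[I.8, Example~6]{Ma}, the induced module is the direct sum of submodules $W_x\simeq S^\nu$, one for each vertex $x$ of level $r$.

\subsubsection{}
Assume \eqref{Q}. We call a $K\SG_\ell$-module $T$ {\bf torsion} if each element is annihilated by a product $f$ of elements $\delta-d$ with $d\in\mZ$. For such $f$, the ring $K/(f)$ is a $\mQ$-algebra. Hence $T$ is a $\mQ$-vector space, and all its $K$-submodules are subspaces. With $T_\lambda=\Hom_{\SG_\ell}(S^\lambda,T)$, we have
$$\Delta_r(T)=\bigoplus_{x=(\lambda,\nu)}W_x\otimes_{\mQ}T_\lambda,$$
where $x$ runs over the vertices of level $r$.

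\begin{prop}\label{PropGraph}
Assume \eqref{Q} and let $T$ be torsion. The submodules of $\Delta(T)$ are precisely the sums $\bigoplus_xW_x\otimes N_x$, for $K$-submodules $N_{(\lambda,\nu)}\subset T_\lambda$ such that
$$w\,N_{x'}\subset N_x\subset N_{x'}\qquad\mbox{for every edge $x\to x'$ of weight $w$.}$$
\end{prop}
\begin{proof}
We first show that every submodule $N$ is a sum of spaces $W_x\otimes N_x$. In types $O$ and $P$ this holds because the $W_x$ of level $r$ are pairwise non-isomorphic and absolutely simple over $\mQ G_r$.

In type $GL$, let $Z$ be the centraliser of $\SG_\ell$ in $\mQ\SG_z$. It acts on $\Delta_r(T)$ by right multiplication, and we claim that it preserves $N_r$. The group $\SG_r$ does. For $r\ge 1$, so does $L_z$, by \eqref{eqCrit} and Lemma~\ref{LemTheta}. The relation $L_k=s_kL_{k+1}s_k-s_k$, with $s_k=(k,k+1)$, then shows that all of $L_{\ell+1},\ldots,L_z$ preserve $N_r$. So does the centre of $\mQ\SG_z$, whose left and right actions agree. By subtraction, the power sums of $L_1,\ldots,L_\ell$ preserve $N_r$, and the claim follows from (S2). By the double centraliser theorem, the spaces
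$$W_x\simeq S^\nu\otimes\Hom_{\SG_\ell}(S^\nu,S^\lambda)$$
are pairwise non-isomorphic and absolutely simple over $\mQ\SG_z\otimes Z^{\mathrm{op}}$. So $N_r$ has the asserted form.

Conversely, every such sum is stable under $G_r$. It remains to translate \eqref{eqCrit}. We claim that
$$\Ind W_x=\bigoplus_{x\to x'}W_{xx'},\qquad\mbox{with }\;0\ne W_{xx'}\subset W_{x'}.$$
We also claim that $\theta$ acts on $W_{xx'}\otimes T_\lambda$ as the weight of the edge times an automorphism of $W_{xx'}$.

In type $GL$ we have $\Ind W_x=\mQ\SG_ze_\nu\otimes_{\mQ\SG_\ell}S^\lambda$. By (S1), its image under $e_{\nu'}$ is non-zero precisely when $\nu\subset\nu'$. Right multiplication by $L_z$ acts on that image by the content of $\nu'/\nu$. For label $(m,n)$ this content is $n-m$, as required.

In types $O$ and $P$, the $\SG_{z-1}$-module $\Ind W_x$ is induced from $S^\nu$. It is thus the sum of the $S^\kappa$ for which $\kappa$ is obtained by adding a box to $\nu$. Each such $\kappa$ is contained in at most one $\nu'$ belonging to a vertex of level $r$. Indeed, in type $O$ it has exactly one odd row. In type $P$ it has exactly one diagonal hook whose arm is not one longer than its leg. In both cases the missing box is determined. By (S1), the summand $S^\kappa$ therefore lies in a single $W_{x'}$, and $x\to x'$ is an edge. Every edge starting in $x$ arises in this way. Moreover, $L_z$ acts on $S^\kappa$ by the content $c$ of $\nu'/\kappa$.

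In type $O$ with label $(m,n)$, we have $c=2n-m+1$, so $\theta$ acts as $\delta-(m-2n)$. In type $P$, a labelled edge has $c=1$, so $\theta$ acts as zero. An edge which raises a part $a\ge1$ has $c\in\{a+1,-a\}$, so $\theta$ acts by non-zero integers. This proves both claims.

By \eqref{eqInd}, we now also have $W_{x'}=\bigoplus_{x\to x'}W_{xx'}$. Consequently
$$\Ind N_{r-1}=\bigoplus_{x\to x'}W_{xx'}\otimes N_x\qquad\mbox{and}\qquad N_r=\bigoplus_{x\to x'}W_{xx'}\otimes N_{x'},$$
so \eqref{eqCrit} is the condition in the proposition.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{ThmSub}]
We first construct a bijection from submodules to admissible systems and show that it is given by \eqref{eqInv}.

\emph{Step 1: reduction to torsion.} By \eqref{eqInd}, a submodule $N$ contains $\Delta(N_0)$. Since $\Delta$ is exact, we may replace $U$ by $U/N_0$. It thus suffices to match submodules with $N_0=0$ and systems with $A_\ast=0$.

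Set $f_r=\prod_{|c|\le z}(\delta+c)$. By (S1) and Lemma~\ref{LemTheta}, we have $\prod_{|c|\le z}(\theta-\delta-c)=0$ on $\Delta_r(U)$. So $f_r$ acts as an element of $\theta K[\theta]$, and \eqref{eqCrit} gives $f_rN_r\subset\Ind N_{r-1}$. By induction, $f_1\cdots f_r$ annihilates $N_r$. Hence $N\subset\Delta(T)$, for $T$ the largest torsion submodule of $U$.

For $d\ne d'$, the integer $d-d'$ is invertible modulo $\delta-d$. So $\delta-d$ and $\delta-d'$ generate the unit ideal. It follows that $T=\bigoplus_dT^d$, where $T^d$ consists of the elements annihilated by a power of $\delta-d$. Likewise, $N$ is the direct sum of the $N\cap\Delta(T^d)$. In an admissible system with $A_\ast=0$, we have $A_\omega\subset T^{d(\omega)}$. We may therefore fix $d$ and assume that $U=T=T^d$. In type $P$ we may assume $d=0$, as $T^d=0$ otherwise.

\emph{Step 2: the bijection.} List the elements of $\Omega$ with $d(\omega)=d$ as $\omega_1,\omega_2,\ldots$, such that $\omega_j^-=\omega_{j-1}$ and $\omega_0=\ast$. The rectangles $R_{\omega_j}$ increase with $j$. For a partition $\nu$, let $h(\nu)$ be the largest $j$ with $R_{\omega_j}\subset\nu$.

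An edge with label $\omega_j$ raises $h(\nu)$ from $j-1$ to $j$ and has weight $\delta-d$. Any other edge preserves $h(\nu)$, and its weight acts bijectively on each $K$-submodule of $T$. For such an edge, the condition in Proposition~\ref{PropGraph} reads $N_x=N_{x'}$.

For $j\ge h(\lambda)$, let $x_j=(\lambda,\lambda\cup R_{\omega_j})$, where we take the union of diagrams. Every vertex $(\lambda,\nu)$ with $h(\nu)=j$ is reached from $x_j$ by a directed path, along which $h$ is constant. For $j>h(\lambda)$, there is an edge with label $\omega_j$ which ends in $x_j$. Hence the submodules with $N_0=0$ are given by
\begin{equation}\label{eqN}
N_{(\lambda,\nu)}=T_{\lambda,h(\nu)},
\end{equation}
for arbitrary $K$-submodules $T_{\lambda,j}\subset T_\lambda$ satisfying
$$(\delta-d)T_{\lambda,j}\subset T_{\lambda,j-1}\subset T_{\lambda,j}\qquad\mbox{and}\qquad T_{\lambda,j}=0\ \mbox{ for }j\le h(\lambda).$$
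These conditions say exactly that the modules $A_{\omega_j}=\bigoplus_\lambda S^\lambda\otimes T_{\lambda,j}$ satisfy \ref{DefAdm}(a) and (b).

\emph{Step 3: the formula.} Put $y=y_{\omega_j}$ and $R=R_{\omega_j}$. We must show that $v\otimes y\in N$ if and only if $v\in A_{\omega_j}$. In types $O$ and $P$, this follows from \eqref{eqN}, since $y$ is a non-zero element of $W_{(\varnothing,R)}$.

In type $GL$, consider the maps
$$\phi_{\lambda\nu}:S^\lambda\to W_{(\lambda,\nu)},\qquad s\mapsto e_\nu(1\otimes y)\otimes s.$$
Each is $\SG_\ell$-equivariant, so zero or injective. It is non-zero precisely when the Littlewood-Richardson coefficient $c^\nu_{\lambda R}$ is non-zero. Write $v=\sum s_{\lambda,k}\otimes t_{\lambda,k}$, with $(s_{\lambda,k})_k$ a basis of $S^\lambda$. The component of $v\otimes y$ at $(\lambda,\nu)$ is $\sum_k\phi_{\lambda\nu}(s_{\lambda,k})\otimes t_{\lambda,k}$. So $v\otimes y\in N$ if and only if $t_{\lambda,k}\in T_{\lambda,h(\nu)}$ whenever $c^\nu_{\lambda R}\ne0$.

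All such $\nu$ contain $\lambda$ and $R$, so $h(\nu)\ge\max(h(\lambda),j)$. Equality holds for the row-wise sum $\nu=\lambda+R$, which has $c^\nu_{\lambda R}=1$. Indeed, the corners of the rectangles after $R$ lie in rows below $R$, where $\lambda+R$ agrees with $\lambda$. The condition thus becomes $t_{\lambda,k}\in T_{\lambda,\max(h(\lambda),j)}=T_{\lambda,j}$, as desired.

\emph{Step 4: generators.} Return to arbitrary $U$ and $N$, with system $(A_\omega)$. The submodule generated by the elements $v\otimes y_\omega$ with $v\in A_\omega$ is contained in $N$. By \eqref{eqInv} it has the same system as $N$, so it equals $N$. The two descriptions show that the bijection preserves inclusions in both directions.
\end{proof}

\part{Deligne categories}

\section{Tensor ideals over a commutative ring}\label{SecRing}

\subsection{The classification}

\begin{thm}\label{ThmRing}
Assume \eqref{Q} and let $\cC$ be of type $GL$, $O$ or $P$. Consider the systems $(I_\omega)_{\omega\in\Omega_\ast}$ of ideals in $K$ with
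$$(\delta-d(\omega))I_\omega\subset I_{\omega^-}\subset I_\omega\qquad\mbox{for all }\omega\in\Omega.$$
Sending such a system to the tensor ideal generated by all $I_\omega y_\omega$, for $\omega\in\Omega_\ast$, is an isomorphism of partially ordered sets onto $\TId(\cC)$. The inverse is given by \eqref{eqInv}.
\end{thm}
\begin{proof}
Combine Lemma~\ref{LemAK} with Theorem~\ref{ThmSub} for $\ell=0$ and $U=K$.
\end{proof}

\begin{ex}\label{ExField}
Let $K$ be a field satisfying \eqref{Q}. If $\delta$ is not the image of an integer, there are only the two trivial systems. Otherwise $K$ has characteristic zero, and there is one further system for each $\omega$ with $d(\omega)=\delta$. It has $I_{\omega'}=K$ when $d(\omega')=\delta$ and $R_\omega\subset R_{\omega'}$, and is zero elsewhere. This recovers the chain in \cite[Theorems~7.1.1, 7.2.1 and~7.3.1]{Co1}. By those theorems, the ideal for $\omega$ is the kernel of the functor $F_\omega$ which sends $X$ to the natural representation of the corresponding supergroup.
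\end{ex}

\begin{ex}
Let $K=\mk[t]$ and $\delta=t$, with $\mk$ a field of characteristic zero. The non-zero tensor ideals correspond to pairs of a monic polynomial $g$ and a finite subset $C\subset\Omega$. Here $C=\{\omega\mid I_\omega\ne I_{\omega^-}\}$, and $I_\ast$ is generated by $g\prod_{\omega\in C}(t-d(\omega))$. In type $GL$ this is the theorem of Derksen - Makam. We find that the same parameters work in type $O$.
\end{ex}

A proper tensor ideal $\cJ$ is {\bf prime} if $f\otimes g\in\cJ$ implies $f\in\cJ$ or $g\in\cJ$.

\begin{cor}
Assume \eqref{Q}. The prime tensor ideals in $\cC$ are the ideals $\mathfrak p\cC$, for $\mathfrak p$ a prime ideal of $K$, and the kernels of $F_\omega$ over the fraction field of $K/\mathfrak p$, for $\delta-d(\omega)\in\mathfrak p$.
\end{cor}
\begin{proof}
Over a field, a tensor product of non-zero linear maps, or of non-zero combinations of diagrams, is non-zero. So the listed ideals are prime.

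Conversely, let $\cJ$ be prime. Then $\mathfrak p=I_\ast$ is prime, and $I_\omega=\mathfrak p$ unless $\delta-d(\omega)\in\mathfrak p$. In the latter case, any $a\in I_\omega\setminus\mathfrak p$ gives $ay_\omega\in\cJ$. Hence $y_\omega\in\cJ$, and $I_\omega=K$ by \eqref{eqInv}. So the system is the preimage of a system over the fraction field of $K/\mathfrak p$. By \eqref{eqInv}, $\cJ$ is the preimage of the corresponding tensor ideal, and we conclude by Example~\ref{ExField}.
\end{proof}

\subsection{Base categories}

\subsubsection{}
Let $\cA$ be a $K$-linear rigid symmetric monoidal (super)category. The category $\cC\otimes_K\cA$ has pairs of objects as objects, and tensor products over $K$ as morphism spaces. It is obtained from $\cA$ by freely adjoining an object of the type of $\cC$. It is again rigid and symmetric, so the following theorem can be iterated.

\begin{thm}\label{ThmBase}
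Assume \eqref{Q}.
\begin{enumerate}[(i)]
\item The partially ordered set $\TId(\cC\otimes_K\cA)$ is isomorphic to that of all systems $(\cJ_\omega)_{\omega\in\Omega_\ast}$ of tensor ideals in $\cA$ with $(\delta-d(\omega))\cJ_\omega\subset\cJ_{\omega^-}\subset\cJ_\omega$ for $\omega\in\Omega$.
\item The ascending chain condition holds in $\TId(\cC\otimes_K\cA)$ if and only if it holds in $\TId(\cA)$. In particular, it holds in $\TId(\cC)$ if and only if $K$ is noetherian.
\end{enumerate}
\end{thm}
\begin{proof}
Let $a:U\to U'$ be $K$-linear, and let $N\subset\Delta(U)$ and $N'\subset\Delta(U')$ have systems $(A_\omega)$ and $(A'_\omega)$. Then $\Delta(a)N\subset N'$ if and only if $aA_\omega\subset A'_\omega$ for all $\omega\in\Omega_\ast$. One implication follows from \eqref{eqInv}, and the other from the description by generators.

By Lemma~\ref{LemAK}, a tensor ideal in $\cC\otimes_K\cA$ is a family of submodules of $\Delta(\cA(\unit,Y))$, for $Y$ in $\cA$, which is preserved by the morphisms of $\cA$. In the super case it must also be preserved by the parity operator, and the Koszul signs are harmless because they depend only on the level $r$. By the first paragraph, such families correspond to admissible systems of submodules of $\cA(\unit,-)$. A second application of Lemma~\ref{LemAK} proves (i).

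Constant systems embed $\TId(\cA)$, which gives one implication in (ii). For the other, take an ascending sequence of systems $(\cJ^k_\omega)$. We may assume that $\cJ^k_\ast=\cJ$ for all $k$. Let $\mathcal T^d$ be the tensor ideal of morphisms which are annihilated modulo $\cJ$ by a power of $\delta-d$. The sum of the $\mathcal T^d/\cJ$ is direct, so $\mathcal T^d=\cJ$ for all but finitely many $d$. For these $d$, we have $\cJ^k_\omega=\cJ$ whenever $d(\omega)=d$.

For each remaining $d$, the ideals $\cJ^k_{\omega_j}$ increase with both $j$ and $k$. So they are constant once $j$ and $k$ are both large. This leaves finitely many $\omega$, and for each of them $\cJ^k_\omega$ stabilises.
\end{proof}

\section{Degenerate forms}\label{SecForms}

In this section $\cC$ is of type $GL$.

\subsection{The classification}

\subsubsection{}
A {\bf twisted commutative algebra} is a graded associative unital $K$-algebra $B=\bigoplus_{\ell\in\mN}B_\ell$, with an action of $\SG_\ell$ on each $B_\ell$. The product $B_k\otimes B_\ell\to B_{k+\ell}$ must be equivariant for $\SG_k\times\SG_\ell$, and interchanging the two blocks of symbols must take $\beta\gamma$ to $\gamma\beta$. Ideals of $B$ are graded and stable under the symmetric groups.

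We define a rigid symmetric monoidal category $\cC_B$, with the same objects as $\cC$, by
$$\cC_B(Y,Z)=\bigoplus_{\ell\in\mN}\cC(X^{\otimes\ell}\otimes Y,Z)\otimes_{K\SG_\ell}B_\ell.$$
Thus $\beta\in B_\ell$ becomes a morphism $\unit\to X^{\otimes\ell}$. Diagrams are composed and tensored as in $\cC$, and the attached elements of $B$ are multiplied.

If $B$ is freely generated by elements of degrees $\ell_i$, then $\cC_B$ is universal for a dualisable object of dimension $\delta$ whose dual carries forms of degrees $\ell_i$. Quotients of $B$ impose symmetries and other relations on the forms. For $B=K$ we recover $\cC$.

\begin{thm}\label{ThmForms}
Assume \eqref{Q}. The partially ordered set $\TId(\cC_B)$ is isomorphic to that of all systems $(A_\omega)_{\omega\in\Omega_\ast}$ of ideals in $B$ such that, for $\omega=(m,n)\in\Omega$,
\begin{enumerate}[(a)]
\item $(\delta-m+n)A_\omega\subset A_{\omega^-}\subset A_\omega$;
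\item every $S^\lambda$ occurring in $A_\omega/A_{\omega^-}$ satisfies $\lambda_{m+1}\le n$.
\end{enumerate}
The tensor ideal of a system is generated by all $\beta\otimes y_\omega$ with $\omega\in\Omega_\ast$ and $\beta\in A_\omega$ homogeneous.
\end{thm}
\begin{proof}
As a $\cC$-module, $\cC_B(\unit,-)$ is $\bigoplus_\ell\Delta(B_\ell)$. The summands are supported on disjoint sets of objects. By Theorem~\ref{ThmSub}, its $\cC$-submodules $N$ therefore correspond to systems of graded submodules of $B$, stable under the symmetric groups, which satisfy (a) and (b).

Every morphism of $\cC_B$ is a sum of composites of morphisms in $\cC$ and morphisms $\gamma\otimes1_Y$ with $\gamma\in B$. So $N$ is a $\cC_B$-submodule if and only if it is preserved by the maps $w\mapsto\gamma\otimes w$. We have
$$\gamma\otimes(\beta\otimes y_\omega)=\gamma\beta\otimes y_\omega.$$
If $N$ is preserved, then $A_\ast$ is an ideal, and so is every $A_\omega$ by \eqref{eqInv}.

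Conversely, assume all $A_\omega$ are ideals. Then $\gamma\otimes-$ sends the generators $\beta\otimes y_\omega$ into $N$. For $f$ in $\cC$ we have $\gamma\otimes(f\circ w)=(1\otimes f)\circ(\gamma\otimes w)$, so $\gamma\otimes-$ preserves $N$. We conclude by Lemma~\ref{LemAK}.
\end{proof}

\subsection{Realisation by supergroups}

\subsubsection{}
Let $K=\mk$ be a field of characteristic zero and $\delta\in\mZ$. Let $\omega_1,\omega_2,\ldots$ and $h$ be as in the proof of Theorem~\ref{ThmSub}, for $d=\delta$. A system in Theorem~\ref{ThmForms} is now just a chain $A_0\subset A_1\subset\cdots$ of ideals $A_j:=A_{\omega_j}$ subject to (b).

For $\omega_j=(m,n)$, set $V=\mk^{m|n}$. Every ideal $A$ of $B$ gives a supercommutative algebra with an action of $\GL(m|n)$,
$$\mathcal O_{j,A}=\bigoplus_{\ell\in\mN}(V^\ast)^{\otimes\ell}\otimes_{\mk\SG_\ell}(B/A)_\ell.$$
There is a symmetric monoidal functor $F_{j,A}$ from $\cC_B$ to the category of equivariant $\mathcal O_{j,A}$-modules. It sends $X$ to $V\otimes\mathcal O_{j,A}$, and $\beta\in B_\ell$ to the class of $\mathrm{id}_{V^{\otimes\ell}}\otimes\beta$.

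\begin{cor}\label{CorSuper}
The tensor ideal in $\cC_B$ which corresponds to the chain $(A_j)$ equals
$$\bigcap_{j\ge1}\ker F_{j,A_{j-1}}.$$
\end{cor}
\begin{proof}
On $\Delta_r(B_\ell)$, the functor $F_{j,A}$ is the natural map
$$\mk\SG_z\otimes_{\mk\SG_\ell}B_\ell\;\to\;\End_{\mk}(V^{\otimes z})\otimes_{\mk\SG_\ell}(B/A)_\ell.$$
By (S3), the kernel of $\mk\SG_z\to\End_\mk(V^{\otimes z})$ is the sum of the blocks $\nu$ with $h(\nu)\ge j$. Since $\mk\SG_\ell$ is semisimple, the multiplicity space of $\ker F_{j,A}$ at $(\lambda,\nu)$ is $B_\lambda$ if $h(\nu)\ge j$, and $A_\lambda$ otherwise. Here the subscript $\lambda$ denotes $\Hom_{\SG_\ell}(S^\lambda,-)$. So the intersection has multiplicity space $(A_{h(\nu)})_\lambda$. By \eqref{eqN}, applied to $B_\ell$ modulo $A_0$, the same holds for the given tensor ideal. We conclude by Lemma~\ref{LemAK}.
\end{proof}

\begin{ex}\label{ExForm}
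Consider a single symmetric bilinear form, which may be degenerate. Then $B_{2r}$ is the span of the perfect matchings on $2r$ symbols, and $B$ vanishes in odd degrees. The ideals of $B$ correspond to the upper sets of partitions with even rows. This is due to Abeasis \cite{Ab}, and also follows from the description of $\Ind W_x$ in type $O$.

It follows that the tensor ideals in $\cC_B$ correspond to the upper sets in
$$\{(\lambda,m,n)\mid\lambda\mbox{ has even rows},\ m,n\in\mN,\ m-n=\delta,\ \lambda_{m+1}\le n\},$$
with the componentwise order. The upper set of a chain $(A_j)$ consists of the elements $(\lambda,\omega_{j+1})$ for which $S^\lambda$ occurs in $A_j$.
\end{ex}

\begin{rem}
Corollary~\ref{CorSuper} does not extend to tensors with both inputs and outputs, as a variant of the example in \cite[\S5.8]{De} shows. Adjoin an endomorphism $a$ of $X$ and consider the tensor ideal generated by $a\circ a$ and $\mathrm{tr}(a)-1$. It is proper, since we can label strands by $\mk[a]/(a^2)$ and evaluate loops by $1\mapsto\delta$ and $a\mapsto1$. However, an even matrix of square zero over a supercommutative algebra has nilpotent supertrace. So the ideal lies in the kernel of no functor to free modules over a non-zero supercommutative algebra.
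\end{rem}

\section{Modular obstructions}\label{SecSharp}

\subsection{Necessity of the hypothesis}

\begin{thm}\label{ThmSharp}
In each of the types $GL$, $O$ and $P$, the following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(K,\delta)$ satisfies \eqref{Q}.
\item The assignment in Theorem~\ref{ThmRing} is an isomorphism of partially ordered sets.
\item For every maximal ideal $\mathfrak m$ of $K$, the tensor ideals in $\cC_{K/\mathfrak m}$ form a chain.
\end{enumerate}
\end{thm}

The main point is the next proposition. It exploits that identities for tensor superspace can appear in much lower degree in characteristic $p$ than in characteristic zero, as observed in \cite{CEKO}.

\begin{prop}\label{PropNoChain}
Let $\mk$ be a field of characteristic $p>0$ and $\delta\in\mF_p$. Then $\cC_\mk$ has two incomparable tensor ideals.
\end{prop}
\begin{proof}
Let $0\le d<p$ represent $\delta$. Take a large integer $s$, set $b=4s+p$, and consider
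$$\lambda=\bigl((p-1)b,\,(p-1)(b-1),\,\ldots,\,p-1\bigr).$$
Its first column hook lengths are $p-1,2p-1,\ldots,bp-1$, so it is a $p$-core. Hence $e_\lambda$ has coefficients in $\mZ_{(p)}$.

Consider the diagram category over $\mZ_{(p)}$ with parameter $d$. Send its generator to $\mQ^{2s+d|2s}$, with the standard form in types $O$ and $P$. The reduction modulo $p$ of the kernel of this functor spans a tensor ideal $\cJ$ in $\cC_\mk$. We have $\lambda_{2s+d+1}>2s$, so $e_\lambda\in\cJ$ by (S3). By \cite[Theorems~8.1.1(i), 8.2.1(i) and~8.3.1(i)]{Co1}, the functor is injective on $\End(X^{\otimes r})$ for $r<(2s+1)(s+1)$. In particular, $\cJ$ vanishes on $\End(X^{\otimes r})$ for $r\le s^2$.

Now choose $m\equiv d$ modulo $p$ with $b\le m<b+p$. Let $V$ be $\mZ^m$ in types $GL$ and $O$, and $\mZ^{m|m}$ in type $P$, again with the standard forms. Let $\cJ'$ be the kernel of the functor from $\cC_\mk$ which sends $X$ to $\mk\otimes V$. As $\lambda$ has at most $m$ rows, $e_\lambda$ acts non-trivially on $\mQ\otimes V^{\otimes|\lambda|}$. An idempotent over $\mZ_{(p)}$ keeps its rank modulo $p$, so $e_\lambda\notin\cJ'$.

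In any basis tensor of $V^{\otimes(pm+1)}$, some even basis vector occurs twice or some odd basis vector occurs $p$ times. In the first case the antisymmetriser of $\SG_{pm+1}$ annihilates the tensor. In the second case it yields a multiple of $p!$. So this antisymmetriser, which is a non-zero morphism in $\cC_\mk$, lies in $\cJ'$. For large $s$ we have $pm+1\le s^2$, so it does not lie in $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
Condition \eqref{Q} passes to quotients of $K$. So (i) implies (ii) and (iii), by Theorem~\ref{ThmRing} and Example~\ref{ExField}.

Assume that (i) fails. Then some residue field $\mk=K/\mathfrak m$ has characteristic $p>0$ and $\delta\in\mF_p$. Hence (iii) fails by Proposition~\ref{PropNoChain}.

Suppose that (ii) nevertheless holds. The constant system $\mathfrak m$ is sent to $\mathfrak m\cC$. Restricting to the elements above these two, we find that $\TId(\cC_\mk)$ is isomorphic to the partially ordered set of systems over $\mk$. In type $P$ the systems form a chain, which contradicts Proposition~\ref{PropNoChain}.

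In types $GL$ and $O$, every integer $d$ representing $\delta$ gives a non-zero system, with $I_\ast=0$ and with $I_\omega=\mk$ precisely when $d(\omega)=d$. The systems for $d$ and $d+p$ have zero intersection. However, two non-zero tensor ideals in $\cC_\mk$ always have non-zero intersection, since $f\otimes g\ne0$ for non-zero morphisms $f$ and $g$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{CEKO}

\bibitem[Ab]{Ab} S.~Abeasis: Gli ideali $GL(V)$-invarianti in $S(S^2V)$. Rend. Mat. (6) 13 (1980), 235--262.

\bibitem[AK]{AK} Y.~Andr\'e, B.~Kahn: Nilpotence, radicaux et structures mono\"idales. Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291.

\bibitem[BR]{BR} A.~Berele, A.~Regev: Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. Adv. Math. 64 (1987), 118--175.

\bibitem[Co1]{Co1} K.~Coulembier: Tensor ideals, Deligne categories and invariant theory. Selecta Math. 24 (2018), 4659--4710. arXiv:1712.06248.

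\bibitem[Co2]{Co2} K.~Coulembier: A special class of prime ideals for infinite symmetric group algebras. arXiv:2507.03309.

\bibitem[CEKO]{CEKO} K.~Coulembier, P.~Etingof, A.~Kleshchev, V.~Ostrik: Super invariant theory in positive characteristic. Eur. J. Math. 9 (2023).

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik: Tensor ideals of abelian type and quantum groups. arXiv:2511.08859.

\bibitem[De]{De} P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[DM]{DM} H.~Derksen, V.~Makam: Invariant theory and wheeled PROPs. arXiv:1909.00443.

\bibitem[HW]{HW} T.~Heidersdorf, H.~Wenzl: Generalized negligible morphisms and their tensor ideals. arXiv:1912.09457.

\bibitem[Ju]{Ju} A.~Jucys: Symmetric polynomials and the center of the symmetric group ring. Rep. Math. Phys. 5 (1974), 107--112.

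\bibitem[Kl]{Kl} A.~Kleshchev: Linear and projective representations of symmetric groups. Cambridge University Press, 2005.

\bibitem[KT]{KT} J.~Kujawa, B.~Tharp: The marked Brauer category. J. Lond. Math. Soc. 95 (2017), 393--413.

\bibitem[Ma]{Ma} I.~G.~Macdonald: Symmetric functions and Hall polynomials. Second edition, Oxford University Press, 1995.

\bibitem[OS]{OS} P.~O'Sullivan: Super Tannakian hulls. arXiv:2012.15703.

\bibitem[SS]{SS} S.~Sam, A.~Snowden: The representation theory of Brauer categories I: triangular categories. arXiv:2006.04328.

\bibitem[ZJ]{ZJ} P.~Zinn-Justin: Jucys-Murphy elements and Weingarten matrices. Lett. Math. Phys. 91 (2010), 119--127.

\end{thebibliography}

\end{document}
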